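\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathrel{\mathscr R}}
\newcommand{\eL}{\mathrel{\mathscr L}}
\newcommand{\PR}{\mathbf R}
\newcommand{\PL}{\mathbf L}
\newcommand{\DR}{\Delta_{\mathscr R}}
\newcommand{\DL}{\Delta_{\mathscr L}}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\op}{\mathrm{op}}
\newcommand{\til}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gldim}{gl.dim}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\title[Order complexes and Ext over bands and regular monoids]{Balanced Products of Order Complexes and Ext over Bands and Regular Monoids}
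\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Margolis, Saliola and Steinberg showed that the $\Ext$-spaces between the simple modules of a left regular band are cohomology groups of order complexes. We remove the hypothesis of left regularity. For every finite band, these spaces are the reduced cohomology groups of a balanced product of two order complexes, one made from principal left ideals and one from principal right ideals, and the Yoneda product is a cup product. A version with coefficients computes $\Ext$ between arbitrary modules over the algebra of a von Neumann regular monoid over a field.

For regular bands we deduce a closed formula in terms of joins of order complexes, and an exact formula for the global dimension. The closed formula fails in every variety that contains a band which is not regular. Moreover, every such variety contains finite bands whose classifying spaces realize all finite simply connected homotopy types.
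\end{abstract}

\maketitle

\section{Introduction}

The representation theory of bands, that is, of monoids of idempotents, entered combinatorics through the work of Bidigare, Hanlon and Rockmore on hyperplane walks~\cite{BHR}. Brown extended their analysis first to left regular bands and then to all bands~\cite{Brown1,Brown2}. For a left regular band $B$, Margolis, Saliola and Steinberg~\cite[Theorem~4.1]{MSS} identified every $\Ext$-space between simple modules with a reduced cohomology group of an order complex taken from the poset of principal right ideals of $B$.

That theorem has since been extended in several directions. The memoir~\cite{MSS2} obtains it from explicit projective resolutions, allows certain semigroups without identity, and determines the $\Ext$-algebra of a CW left regular band. Steinberg~\cite{St1} computed $\Ext$ over a regular monoid from a module inflated from the group completion to a module coinduced from a maximal subgroup, and he treated left regular bands of groups in~\cite{St2}. These results use the ideals on one side only. For an arbitrary band, $\Ext^1$ between simple modules was computed by Margolis and Steinberg~\cite{MS}, and quiver presentations are known to be defined over the integers~\cite{St3}. To our knowledge, the higher $\Ext$-spaces have had no description in terms of order complexes. We give one here.

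Let us describe the results. A finite band $B$ acts from the left on its poset $\PR$ of principal right ideals, and from the right on its poset $\PL$ of principal left ideals. Over a field $\Bbbk$, its simple modules $\Bbbk_X$ are indexed by the support lattice $\Lambda(B)$. We show that
\[
\Ext^n_{\Bbbk B}(\Bbbk_X,\Bbbk_Y)\cong
\til H^n\bigl(\Delta(\PL_{\geq Y})_+\wedge_B\Delta(\PR_{\geq X})_+,\Bbbk\bigr),
\]
where $\wedge_B$ is the smash product balanced over $B$, and that the Yoneda product is given by the usual formula for a cup product. This holds over any commutative ring. It is a special case of Theorem~\ref{mainreg}, which concerns arbitrary modules over a von Neumann regular monoid, finite or not.

If $B$ is a regular band, the balanced product has the cohomology of a wedge of suspended joins:
\begin{equation}\label{joinformula}
\Ext^n_{\Bbbk B}(\Bbbk_X,\Bbbk_Y)\cong\bigoplus_{Z\geq X\vee Y}
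\til H^{n-1}\bigl(\DL(Y,Z)*\DR(X,Z),\Bbbk\bigr).
\end{equation}
Here $\DL$ and $\DR$ are order complexes of intervals in $\PL$ and $\PR$. For a left regular band only $Z=Y$ contributes, and one recovers the theorem of~\cite{MSS}, now together with its multiplicative structure. We also bound the global dimension of the algebra of a finite regular monoid, in good characteristic, by a sum of two Leray numbers. In particular, the algebra of a free band on at least two generators has global dimension two.

One would like \eqref{joinformula} to hold for all bands. It does not, and neither can any other formula that uses only the two posets and their supports: we give two six-element bands that have the same posets and different $\Ext$-spaces. In fact there is a dichotomy. Either a variety of bands consists of regular bands, or \eqref{joinformula} fails in it and our balanced product takes on every finite simply connected homotopy type in it. Fiedorowicz~\cite{Fied} had conjectured that each such homotopy type is the classifying space of a finite monoid. After partial results in~\cite{Sweeney,MaSt}, this was proved by Ben-Bassat~\cite{BB}, whose monoids are aperiodic but in general are not bands. We show that bands suffice, following his strategy of realizing one mapping cone at a time.

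Several other ideas have precedents. The chain complex of $\Delta(\PR)$ is used as a resolution in~\cite{MSS2} and~\cite[Theorem~6.4]{St1}, although for a general regular monoid it need not be projective. Our resolution is a two-sided version of it. When the subgroups are trivial, it comes from a bi-equivariant classifying space in the sense of Gray and Steinberg~\cite{GS}. It also resembles the double complex of Mundey and Sims~\cite{MuSi} for a matched pair of categories. Sums having the shape of \eqref{joinformula} occur in the abstract Kazhdan--Lusztig theory of Cline, Parshall and Scott~\cite{CPS}; see also Aoki~\cite{Aoki} for a related computation over a family of Reedy algebras.

The paper is organized as follows. Section~\ref{s:prelim} fixes notation and proves a normal form for balanced products. Section~\ref{s:examples} collects examples. Section~\ref{s:applications} states the main result and derives its applications. The proof of the main result is in Section~\ref{s:proof}, and Section~\ref{s:classifying} treats classifying spaces.

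\section{Bands and Regular Monoids}\label{s:prelim}

Throughout, $\Bbbk$ is a nonzero commutative ring with unit, and modules are left modules unless we say otherwise. For a poset $P$, we write $\NN P$ for its nerve and $\Delta(P)$ for its order complex. We put $\til H^{-1}(\emptyset,\Bbbk)=\Bbbk$ and $A/\emptyset=A_+$, where $A_+$ is $A$ with a disjoint base point. See~\cite{CP} for Green's relations.

\subsection{Regular monoids and flags}
A monoid $M$ is \emph{(von Neumann) regular} if $a\in aMa$ for all $a\in M$. Let $\PR$ and $\PL$ be its posets of principal right ideals and principal left ideals. Each of these ideals has an idempotent generator. Multiplication gives order-preserving actions of $M$, on the left of $\PR$ and on the right of $\PL$.

For an idempotent $e$, the \emph{maximal subgroup} $G_e$ is the group of units of $eMe$. Idempotents $e,h$ are $\mathscr D$-equivalent if and only if $e=vu$ and $h=uv$ for some $u\in hMe$ and $v\in eMh$. We fix a set $I$ containing one idempotent from each $\mathscr D$-class.

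An \emph{$n$-flag} is an $n$-simplex of $\NN(\PL^{\op}\times\PR)$, that is, a pair $\tau=(L;R)$ of chains
\[
L=(L_0\supseteq\cdots\supseteq L_n),\qquad R=(R_0\subseteq\cdots\subseteq R_n)
\]
in $\PL$ and $\PR$. The face $d_i\tau$ omits $L_i$ and $R_i$, and $\tau[p,q]$ keeps only the terms with indices $p,\ldots,q$.

\subsection{A normal form for balanced products}
Let $L\in\PL$ and $R\in\PR$. Following Nambooripad~\cite{Nam}, a \emph{sandwich element} for $(L,R)$ is an idempotent $h\in L\cap R$ with
\[
xhy=xy\quad\text{for all }x\in L,\ y\in R.
\]
One always exists. If $L=Mb$ and $R=aM$, choose $z$ with $(ba)z(ba)=ba$ and $z(ba)z=z$, and take $h=azb$.

The \emph{balanced product} $\Xi\otimes_M\Upsilon$ of a right $M$-set and a left $M$-set is the quotient of $\Xi\times\Upsilon$ by the relations $(\xi m,\eta)\sim(\xi,m\eta)$.

\begin{Lemma}\label{normalform}
Let $M$ be regular. Let $\lambda\colon\Xi\to\PL$ be a map of right $M$-sets such that each $\xi$ is fixed by the idempotent generators of $\lambda(\xi)$. Let $\rho\colon\Upsilon\to\PR$ be a map of left $M$-sets with the dual property. Put $\Xi_e=\lambda^{-1}(Me)$ and $\Upsilon_e=\rho^{-1}(eM)$. Then the natural map
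\[
\coprod_{e\in I}\Xi_e\otimes_{G_e}\Upsilon_e\longrightarrow\Xi\otimes_M\Upsilon
\]
is a bijection.
\end{Lemma}

\begin{proof}
Fix $\xi$ and $\eta$, and let $f,f'$ be idempotent generators of $L=\lambda(\xi)$ and $R=\rho(\eta)$. Call $(e,u,v)$ a \emph{reduction} of $(L,R)$ if $e\in I$, $u\in R\cap Me$, $v\in L\cap eM$, $vu=e$, and $uv$ is a sandwich element for $(L,R)$. Reductions exist because a sandwich element is $\mathscr D$-equivalent to a member of $I$. Given a reduction, we have $Lu=Me$ and $vR=eM$. Hence $\xi u\in\Xi_e$ and $v\eta\in\Upsilon_e$, and in $\Xi\otimes_M\Upsilon$
\[
\xi u\otimes v\eta=\xi f(uv)f'\otimes\eta=\xi ff'\otimes\eta=\xi\otimes\eta .
\]
So the map is onto.

Let $(e',u',v')$ be another reduction, and put $g=vu'$ and $g'=v'u$. Then $gg'=vu=e$ and $g'g=v'u'=e'$. Thus $e=e'$, $g\in G_e$ and $g'=g^{-1}$. Also $\xi ug=\xi f(uv)u'=\xi u'$, and dually $g^{-1}v\eta=v'\eta$. Therefore the element $\nu(\xi,\eta)=\xi u\otimes v\eta$ of $\Xi_e\otimes_{G_e}\Upsilon_e$ does not depend on the reduction.

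If $(e,u,v)$ is a reduction of $(Lm,R)$, write $v=v_1m$ with $v_1\in L\cap eM$. Then $(e,mu,v_1)$ is a reduction of $(L,mR)$, and so $\nu(\xi m,\eta)=\nu(\xi,m\eta)$. Thus $\nu$ is defined on $\Xi\otimes_M\Upsilon$. It is a left inverse of the natural map, because $(e,e,e)$ is a reduction of $(Me,eM)$.
\end{proof}

We shall apply the lemma to the two halves of a flag, with $\lambda(L)=L_0$ and $\rho(R)=R_n$.

\subsection{Bands and their intervals}
A \emph{band} is a monoid $B$ in which every element is idempotent. Our bands are finite, except when we speak of varieties. Every band is von Neumann regular, and two elements that are both $\mathscr R$- and $\mathscr L$-equivalent are equal. The principal two-sided ideals form the \emph{support lattice} $\Lambda(B)$, and $\sigma(a)=BaB$ satisfies $\sigma(ab)=\sigma(a)\wedge\sigma(b)$. If $\sigma(a)\leq\sigma(b)$, then $aba=a$, so that $ab\R a$ and $ba\eL a$. The map $\sigma$ induces strictly order-preserving maps from $\PR$ and $\PL$ to $\Lambda(B)$, which we also denote by $\sigma$. These facts can be found in~\cite{Brown2}. We write $I=\{e_X\mid X\in\Lambda(B)\}$, where $\sigma(e_X)=X$.

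Put $\chi_X(b)=1$ if $\sigma(b)\geq X$, and $\chi_X(b)=0$ otherwise. Let $\Bbbk_X$ be $\Bbbk$ with $b$ acting as $\chi_X(b)$. Over a field these are exactly the simple $\Bbbk B$-modules~\cite{Brown2}. For $X\leq Z$, put
\[
\PR_{\geq X}=\{R\in\PR\mid\sigma(R)\geq X\},\qquad
\PR[X,Z]=\{R\in\PR_{\geq X}\mid R\subseteq e_ZB\}.
\]
Let $\PR[X,Z)$ be $\PR[X,Z]$ without its maximum $e_ZB$, and let $\DR(X,Z)$ be its order complex. Define $\PL_{\geq Y}$, $\PL[Y,Z]$, $\PL[Y,Z)$ and $\DL(Y,Z)$ dually.

\section{Examples of Bands}\label{s:examples}

\subsection{Regular bands}
A band is a \emph{regular band} if both $\mathscr R$ and $\mathscr L$ are congruences on it. This traditional term should not be confused with von Neumann regularity. The class contains the left regular bands ($xyx=xy$) and the right regular bands ($xyx=yx$), and it is closed under products and submonoids. In a left regular band we may identify $\PR$ with $B$ and $\PL$ with $\Lambda(B)$. Then $\DR(X,Y)$ is the complex $\Delta(X,Y)$ of~\cite{MSS}.

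\subsection{Free bands}\label{ss:free}
The free band $B$ on a finite set is finite. By the solution of its word problem~\cite{GR}, the element of $B$ represented by the shortest prefix of a word $w$ involving $j$ distinct letters depends only on the element represented by $w$. If $uB\supseteq wB$, then $w=uw$, so $uB$ is generated by one of these prefixes. Hence the elements of $\PR$ above a given one form a chain. In other words, $\PR$ is a rooted tree, and dually so is $\PL$.

\subsection{Two bands with six elements}\label{ss:six}
Let $T_0=\{1,a,b\}$ with $ab=b$ and $ba=a$. Let $U=T_0\cup\{c_1,c_a,c_b\}$, where $c_sx=c_s$ for $x\in U$ and $tc_s=c_{ts}$ for $t\in T_0$. Let $U'$ be obtained by changing the single product $bc_1$ from $c_b$ to $c_a$. Both are bands, and they have the same principal left ideals and the same principal right ideals. The band $U'$ is regular. The band $U$ is not, since $a\R b$ while $ac_1$ and $bc_1$ are not $\mathscr R$-equivalent.

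\subsection{Adjoining a rectangular band}\label{ss:adjoin}
Let $T$ be a band, let $z$ lie in its minimal ideal, and let $\Omega$ be a nonempty finite left $T$-set. Then $zTz=\{z\}$ and $zT$ is an $\mathscr R$-class. We make $T[\Omega]=T\sqcup(\Omega\times zT)$ into a band by setting
\[
t(\omega,r)=(t\omega,r),\qquad(\omega,r)t=(\omega,rt),\qquad(\omega,r)(\omega',r')=(\omega,r').
\]
Compare the suspension construction in~\cite{Sweeney}.

If $\mathscr L$ is a congruence on $T$, then it is one on $T[\Omega]$. Indeed, $\mathscr L$ is always a right congruence, and the new $\mathscr L$-classes are the sets $\Omega\times\{r\}$, which are stable under left multiplication. Finally, if $s\eL t$ in $T$ and $r\in zT$, then $rs$ and $rt$ are both $\mathscr L$- and $\mathscr R$-equivalent. Hence $(\omega,r)s=(\omega,r)t$.

\section{Applications of the Main Result}\label{s:applications}

We state the main result first and postpone its proof to Section~\ref{s:proof}.

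\subsection{Statement of the main result}
Let $B$ be a band and $X,Y\in\Lambda(B)$. An element $b\in B$ acts on $(\NN\PR_{\geq X})_+$ by left multiplication if $\sigma(b)\geq X$, and otherwise sends everything to the base point. Dually, $B$ acts on the right of $(\NN\PL_{\geq Y}^{\op})_+$. Define
\[
K(X,Y)=(\NN\PL_{\geq Y}^{\op})_+\wedge_B(\NN\PR_{\geq X})_+
\]
to be the smash product modulo the relations $\xi b\wedge\eta=\xi\wedge b\eta$. This is a finite pointed simplicial set. We regard its reduced cochains as functions on flags, extended by zero to the flags that do not lie in $\PL_{\geq Y}^{\op}\times\PR_{\geq X}$.

\begin{Thm}\label{main}
Let $B$ be a finite band and $\Bbbk$ a commutative ring. For all $X,Y\in\Lambda(B)$ and $n\geq0$,
\[
\Ext^n_{\Bbbk B}(\Bbbk_X,\Bbbk_Y)\cong\til H^n(K(X,Y),\Bbbk).
\]
If $\p$ is a $p$-cocycle on $K(X,Y)$ and $\psi$ is a $q$-cocycle on $K(Y,Z)$, then their Yoneda product is represented by the cocycle on $K(X,Z)$ given by
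\[
(\psi\cup\p)(\tau)=\psi(\tau[p,p+q])\,\p(\tau[0,p]).
\]
\end{Thm}

Now let $M$ be any regular monoid and let $V,W$ be $\Bbbk M$-modules. For $R=aM$ we write $RV$ for $aV$. A \emph{balanced $n$-cochain} $\p$ assigns an element $\p_\tau(x,v)\in W$ to each $n$-flag $\tau=(L;R)$, each $x\in L_n$ and each $v\in R_0V$. It is required to be $\Bbbk$-linear in $v$ and to satisfy
\begin{equation}\label{balanced}
\p_\tau(mx,v)=m\p_\tau(x,v),\qquad
\p_{(Lm;R)}(xm,v)=\p_{(L;mR)}(x,mv)
\end{equation}
for all $m\in M$. These cochains form a complex $C^\bullet(V,W)$ with
\[
(\delta\p)_\tau(x,v)=\sum_i(-1)^i\p_{d_i\tau}(x,v).
\]

\begin{Thm}\label{mainreg}
Let $M$ be a regular monoid whose maximal subgroups are finite, with orders invertible in $\Bbbk$. Let $V,W,W'$ be $\Bbbk M$-modules with $V$ projective over $\Bbbk$. Then
\[
\Ext^n_{\Bbbk M}(V,W)\cong H^n(C^\bullet(V,W))\quad\text{for all }n\geq0.
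\]
If $W$ is also projective over $\Bbbk$, then the Yoneda product of cocycles $\psi\in C^q(W,W')$ and $\p\in C^p(V,W)$ is represented by
\[
(\psi\cup\p)_\tau(x,v)=\psi_{\tau[p,p+q]}\bigl(x,\p_{\tau[0,p]}(h,v)\bigr),
\]
where $h$ is any sandwich element for $(L_p,R_p)$.

The same conclusions hold with no hypothesis on the subgroups if the chain $R$ in each flag is replaced by a chain $a_0\leq_{\mathscr R}\cdots\leq_{\mathscr R}a_n$ of elements of $M$. In that case $R_i$ stands for $a_iM$.
\end{Thm}

Suppose that $M$ is finite, and let $m$ be the length of the longest chain of principal two-sided ideals. Then $\Delta(\PL^{\op}\times\PR)$ has dimension at most $2m$, so the complex formed from the posets has no cohomology in higher degrees. Consequently the first assertion needs both hypotheses on $M$. It fails over a field for a finite group of order divisible by the characteristic, and for the monoid $\{1,x,x^2=x^3\}$, since both have algebras of infinite global dimension.

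\subsection{A filtration by joins}
Fix a band $B$ and $X,Y\in\Lambda(B)$. For $Z\geq X\vee Y$, put
\[
S_Z=\bigl(\NN\PL[Y,Z]^{\op}/\NN\PL[Y,Z)^{\op}\bigr)\wedge\bigl(\NN\PR[X,Z]/\NN\PR[X,Z)\bigr).
\]
Each factor is a cone modulo its base. By the Eilenberg--Zilber theorem,
\begin{equation}\label{SZ}
\til H^n(S_Z,\Bbbk)\cong\til H^{n-1}(\DL(Y,Z)*\DR(X,Z),\Bbbk).
\end{equation}
The \emph{level} of an $n$-flag $(L;R)$ is $\sigma(L_0)\wedge\sigma(R_n)$.

\begin{Prop}\label{filtration}
The simplices of $K(X,Y)$ other than the base point are uniquely represented by the flags with
\[
L_0=Be_Z,\quad R_n=e_ZB,\quad\sigma(L_n)\geq Y,\quad\sigma(R_0)\geq X
\]
for some $Z\geq X\vee Y$. List the elements $Z\geq X\vee Y$ as $Z_1,\ldots,Z_s$, with smaller elements first. Then $K(X,Y)$ has a filtration $*=K_0\subseteq\cdots\subseteq K_s$ with $K_i/K_{i-1}\cong S_{Z_i}$.
\end{Prop}

\begin{proof}
Call a flag \emph{admissible} if $\sigma(L_0)\wedge\sigma(R_0)\geq X$ and $\sigma(L_n)\wedge\sigma(R_n)\geq Y$. The flags $(Lb;R)$ and $(L;bR)$ have the same level, and one is admissible if and only if the other is.

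A flag in $\PL_{\geq Y}^{\op}\times\PR_{\geq X}$ that is not admissible has $\sigma(L_0)\ngeq X$ or $\sigma(R_n)\ngeq Y$. In the first case a generator of $L_0$ fixes $L$ and sends $R$ to the base point. The second case is dual. So such a flag represents the base point of $K(X,Y)$. The defining relations of $K(X,Y)$ that involve an admissible flag are exactly the relations $(Lb;R)\sim(L;bR)$ between admissible flags. Hence the remaining simplices of $K(X,Y)$ are the admissible elements of $\NN\PL^{\op}\otimes_B\NN\PR$. Since $B$ has trivial subgroups, Lemma~\ref{normalform} gives the first assertion.

Let $K_i$ consist of the base point and the simplices whose level is one of $Z_1,\ldots,Z_i$. A face operator either preserves $L_0$ and $R_n$, or else lowers the level of a flag in the above form. Thus $K_i$ is a simplicial subset and $K_i/K_{i-1}\cong S_{Z_i}$.
\end{proof}

For every band, therefore, the right-hand side of \eqref{joinformula} is the first page of a spectral sequence converging to the left-hand side.

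\subsection{Regular bands}
For regular bands the filtration splits at the level of chains.

\begin{Thm}\label{regularbands}
Formula \eqref{joinformula} holds for every finite regular band, over every commutative ring.
\end{Thm}

\begin{proof}
For $Z\geq X\vee Y$, define $\pi_Z(L;R)=(Le_Z;e_ZR)$. This is a pointed simplicial map from $(\NN\PL_{\geq Y}^{\op})_+\wedge(\NN\PR_{\geq X})_+$ to $S_Z$. It sends a flag to the base point unless the level of the flag is at least $Z$.

We check that $\pi_Z(\xi b\wedge\eta)=\pi_Z(\xi\wedge b\eta)$. If $\sigma(b)\ngeq Z$, both sides are the base point. If $\sigma(b)\geq Z$, then $e_Zb\R e_Z$ and $be_Z\eL e_Z$. Since $\mathscr R$ and $\mathscr L$ are congruences, it follows that $e_ZbR=e_ZR$ and $Lbe_Z=Le_Z$ for all chains $R$ and $L$.

So $\pi_Z$ is defined on $K(X,Y)$, and together these maps give a map of reduced chain complexes
\[
\til C_\bullet(K(X,Y))\longrightarrow\bigoplus_{Z\geq X\vee Y}\til C_\bullet(S_Z).
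\]
A simplex of level $Z$ is sent by $\pi_Z$ to the corresponding simplex of $S_Z$, and by $\pi_{Z'}$ to zero unless $Z'\leq Z$. In the bases of Proposition~\ref{filtration} the map is thus unitriangular, hence an isomorphism. Now apply Theorem~\ref{main} and \eqref{SZ}.
\end{proof}

Suppose that $\Bbbk$ is a field. Let $r(Z)$ be the largest $i\geq0$ such that $\til H^{i-1}(\DR(X,Z),\Bbbk)\neq0$ for some $X\leq Z$, and define $\ell(Z)$ dually.

\begin{Cor}
Let $B$ be a finite band and $\Bbbk$ a field. Then $\gldim\Bbbk B$ is the largest $n$ for which some $\til H^n(K(X,Y),\Bbbk)$ is nonzero. Moreover,
\[
\gldim\Bbbk B\leq\max_{Z\in\Lambda(B)}\bigl(\ell(Z)+r(Z)\bigr),
\]
with equality if $B$ is a regular band.
\end{Cor}

\begin{proof}
The global dimension is the largest degree of a nonzero $\Ext$-space between simple modules. Combine Theorem~\ref{main}, Proposition~\ref{filtration} and Theorem~\ref{regularbands} with the K\"unneth formula for joins.
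\end{proof}

\subsection{The Ext-algebra of a left regular band}
Let $B$ be a left regular band, and write $B[X,Y]$ and $B[X,Y)$ for $\PR[X,Y]$ and $\PR[X,Y)$. The first sentence of the next result is the theorem of~\cite{MSS}, written in terms of relative cohomology.

\begin{Cor}
The module $\Ext^p_{\Bbbk B}(\Bbbk_X,\Bbbk_Y)$ is zero unless $X\leq Y$, and in that case it is $H^p(\Delta(B[X,Y]),\Delta(B[X,Y));\Bbbk)$. Let $X\leq Y\leq Z$, let $\alpha$ be a relative $p$-cocycle on $B[X,Y]$, and let $\beta$ be a relative $q$-cocycle on $B[Y,Z]$. Their Yoneda product is represented by the cocycle whose value on a chain $b_0<\cdots<b_{p+q}$ of $B[X,Z]$ is
\[
\begin{cases}
\beta(b_p,\ldots,b_{p+q})\,\alpha(e_Yb_0,\ldots,e_Yb_p),&\text{if }\sigma(b_p)\geq Y,\\
0,&\text{otherwise.}
\end{cases}
\]
Here $\alpha$ vanishes on sequences with a repeated term.
\end{Cor}

\begin{proof}
Since $\PL=\Lambda(B)$, the complex $\DL(Y,Z')$ is a cone whenever $Y<Z'$. So only $S_Y$ can contribute to the filtration of $K(X,Y)$, and it occurs exactly when $X\leq Y$. In that case the inclusion of $K_1=S_Y=\NN B[X,Y]/\NN B[X,Y)$ into $K(X,Y)$ is a cohomology isomorphism, and $\pi_Y(L;R)=e_YR$ is a retraction onto it. Restricting $\pi_Z^*\beta\cup\pi_Y^*\alpha$ to the first stage of $K(X,Z)$ gives the formula.
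\end{proof}

\subsection{Leray numbers and the free band}
Let $\Bbbk$ be a field. The \emph{Leray number} $L_\Bbbk(\Delta)$ of a finite simplicial complex is the least $d\geq0$ such that no induced subcomplex has reduced homology in a degree $i\geq d$. The next theorem is a two-sided analogue of~\cite[Theorem~4.7]{MSS}. Each summand in it is at most the length $m$ of the longest chain of principal two-sided ideals, so it refines the bound $2m$ that follows from the work of Nico~\cite{Nico}.

\begin{Thm}\label{leray}
Let $M$ be a finite regular monoid, and let $\Bbbk$ be a field whose characteristic divides the order of no maximal subgroup. Then
\[
\gldim\Bbbk M\leq L_\Bbbk(\Delta(\PL))+L_\Bbbk(\Delta(\PR)).
\]
\end{Thm}

\begin{proof}
It suffices to show that $\Tor_n^{\Bbbk M}(V',V)$ vanishes above this bound, for every right module $V'$ and left module $V$. By Theorem~\ref{resolution} below, it is the homology of $V'\otimes_{\Bbbk M}\Bbbk\EE_\bullet\otimes_{\Bbbk M}V$.

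By Lemma~\ref{normalform}, each simplex of $\EE$ can be written with $L_0=Me$ and $R_n=eM$ for a unique $e\in I$. Since $M$ is finite, a face operator that changes $L_0$ or $R_n$ replaces $e$ by an idempotent strictly $\mathscr J$-below it. We thus obtain a filtration with one subquotient for each $e$. That subquotient consists of the $G_e$-coinvariants of the levelwise tensor product of the simplicial vector spaces
\[
A'_n=\bigoplus_{L:\,L_0=Me}V'L_n,\qquad A_n=\bigoplus_{R:\,R_n=eM}R_0V,
\]
in which the faces changing $L_0$ or $R_n$ act as zero. Taking coinvariants is exact. By the Eilenberg--Zilber theorem and symmetry, it is enough to prove that $H_n(A)=0$ for $n>L_\Bbbk(\Delta(\PR))$.

Let $P$ be the poset of principal right ideals contained in $eM$. For a functor $F$ from $P$ to vector spaces, define $A(F)$ like $A$, with $F(R_0)$ in place of $R_0V$. This construction is exact in $F$. If $F$ is constant, then
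\[
H_n(A(F))=\til H_{n-1}(\Delta(P\setminus\{eM\}),\Bbbk)\otimes F(eM).
\]
If $F$ is supported at a single ideal $R\neq eM$, then
\[
H_{n+1}(A(F))=\til H_{n-1}(\Delta(P'),\Bbbk)\otimes F(R),
\]
where $P'$ is the open interval from $R$ to $eM$. Both vanish for $n>L_\Bbbk(\Delta(\PR))$. The functor $R\mapsto RV$ is the kernel of the surjection from the constant functor $eV$ onto $R\mapsto eV/RV$. The latter is an iterated extension of functors of the second kind. The long exact sequence finishes the proof.
\end{proof}

The algebra of a free left regular band is hereditary, by a theorem of Brown (see~\cite{MSS}). Here is the counterpart for free bands.

\begin{Cor}
Over any field, the algebra of the free band on a finite set with at least two elements has global dimension exactly two.
\end{Cor}

\begin{proof}
By Section~\ref{ss:free}, $\PR$ and $\PL$ are rooted trees. Every component of a subposet of a rooted tree has a maximum, so both Leray numbers are at most one. This gives the upper bound.

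Let $a,b$ be distinct generators and take $X=Y=\sigma(ab)$. The join $\DL(X,Z)*\DR(X,Z)$ is empty for $Z=X$ and contractible for $Z=\sigma(a),\sigma(b)$. For $Z=\sigma(1)$ it is homotopy equivalent to $S^0*S^0=S^1$. The filtration therefore has cohomology only in degrees $0$ and $2$, and $\Ext^2_{\Bbbk B}(\Bbbk_X,\Bbbk_X)\cong\Bbbk$.
\end{proof}

\subsection{Beyond regular bands}
In general $\Ext$ depends on the actions of $B$ on the two posets, and not just on the posets.

\begin{Example}\label{sixexample}
Consider the bands $U$ and $U'$ of Section~\ref{ss:six}, with $X=\sigma(c_1)$ and $Y=\sigma(a)$. For both bands, the join indexed by $Z=Y$ is $S^0$, and the join indexed by $Z=\sigma(1)$ is homotopy equivalent to $S^1$. By Theorem~\ref{regularbands}, $\Ext^n_{\Bbbk U'}(\Bbbk_X,\Bbbk_Y)\cong\Bbbk$ for $n=1,2$.

In $\Bbbk U$, the projective module $\Bbbk U(1-a)$ has basis $1-a$, $b-a$. Right multiplication by $c_1$ gives a projective resolution
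\[
0\longrightarrow\Bbbk U(1-a)\longrightarrow\Bbbk Uc_1\longrightarrow\Bbbk_X\longrightarrow0.
\]
Both $1-a$ and $c_1$ annihilate $\Bbbk_Y$. Hence $\Ext^n_{\Bbbk U}(\Bbbk_X,\Bbbk_Y)=0$ for all $n$, and \eqref{joinformula} fails for $U$.
\end{Example}

We write $\BB M$ for the classifying space of $M$ and $\wh0$ for the bottom of $\Lambda(B)$. We shall see in Proposition~\ref{finitemodel} that $K(\wh0,\wh0)$ is a model of $(\BB B)_+$. Varieties are understood to be varieties of monoids.

\begin{Thm}\label{dichotomy}
Let $\mathbf V$ be a variety of bands. If $\mathbf V$ consists of regular bands, then \eqref{joinformula} holds for all its finite members. Otherwise, \eqref{joinformula} fails for a member of $\mathbf V$ with six elements, and every finite simply connected CW complex is homotopy equivalent to $\BB B$ for some finite $B\in\mathbf V$.
\end{Thm}

\begin{proof}
The first assertion is Theorem~\ref{regularbands}. For the second, we may assume by left-right duality that $\mathscr R$ fails to be a congruence on some member of $\mathbf V$. We show that $\mathbf V$ contains $U$, and then that it contains every band on which $\mathscr L$ is a congruence. Example~\ref{sixexample} and Theorem~\ref{realization} below then complete the proof. These two facts can also be extracted from the classification of varieties of band monoids~\cite{Wismath}.

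Since $\mathscr R$ is a left congruence, there are elements $u\R v$ and $x$ such that $ux$ and $vx$ are not $\mathscr R$-equivalent. Put $c=xu$. Then $uc\R ux$ and $vc\R vx$, so $uc$ and $vc$ are not $\mathscr R$-equivalent. If $c$ lay in the principal right ideal generated by $u$, we would have $uc=c=vc$. Hence $c$, $uc$ and $vc$ lie in three distinct $\mathscr R$-classes. Also $\sigma(c)<\sigma(u)$, for otherwise $uc\R u\R v\R vc$. The submonoid generated by $u,v,c$ therefore consists of $1,u,v$ and elements of these three $\mathscr R$-classes. Sending $1,u,v$ to $1,a,b$ and the three classes to $c_1,c_a,c_b$ is a homomorphism onto $U$. So $U\in\mathbf V$.

Next let $w=w'$ be an identity of $U$. It holds in $T_0$, which generates the variety of right regular bands~\cite[Section~2.1]{MSS}. In particular, $w$ and $w'$ have the same letters. For a letter $x$, let $w_x$ and $w'_x$ be the prefixes preceding its first occurrence. Substituting $c_1$ for $x$ and elements of $T_0$ for the other letters shows that $w_x=w'_x$ also holds in $T_0$. So the letters first occur in the same order $x_1,\ldots,x_k$ in both words. Write $w_i=w_{x_i}$ and $w_{k+1}=w$, and likewise for $w'$.

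Evaluate these words in a band $B$ on which $\mathscr L$ is a congruence. Since $B/{\mathscr L}$ is right regular, $w_i\eL w'_i$ for all $i$. We have $w_1=1=w'_1$. If $w_i=w'_i$ in $B$, then
\[
w_{i+1}\R w_ix_i=w'_ix_i\R w'_{i+1},
\]
and so $w_{i+1}=w'_{i+1}$. Thus $B$ satisfies every identity of $U$, and $B\in\mathbf V$.
\end{proof}

In particular, the cohomology ring of every finite simply connected complex occurs as $\Ext^\bullet_{\Bbbk B}(\Bbbk,\Bbbk)$ for a finite band $B$.

\section{Proof of the Main Result}\label{s:proof}

Let $M$ be a regular monoid. We treat both versions of Theorem~\ref{mainreg} together. Thus $R$ denotes either a chain in $\PR$, in which case the hypothesis on subgroups is in force, or a chain in the preordered set $(M,\leq_{\mathscr R})$.

\subsection{A bimodule resolution}
Let $\EE^{\mathscr L}$ be the simplicial set whose $n$-simplices are the pairs $(x;L)$ with $x\in L_n$. Let $\EE^{\mathscr R}$ have as $n$-simplices the pairs $(R;y)$ with $y\in R_0$. Faces and degeneracies omit and repeat terms of the chain. The monoid acts on both sides of each of them:
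\[
m(x;L)m'=(mxm';Lm'),\qquad m(R;y)m'=(mR;mym').
\]
Put $\EE=\EE^{\mathscr L}\otimes_M\EE^{\mathscr R}$, formed levelwise. Regarding $M$ as a constant simplicial set, define $\varepsilon\colon\EE\to M$ by $\varepsilon((x;L)\otimes(R;y))=xy$.

\begin{Thm}\label{resolution}
The map $\varepsilon$ is a homotopy equivalence, and $\Bbbk\EE_\bullet\to\Bbbk M$ is a resolution by projective $\Bbbk M\otimes\Bbbk M^{\op}$-modules.
\end{Thm}

\begin{proof}
The simplicial set $\EE^{\mathscr R}$ is the disjoint union, over $y\in M$, of the nerves of the ordered sets of principal right ideals containing $y$. Each of these has the least element $yM$. (In the second version, use the elements above $y$, and $y$ itself.) Contracting onto the least elements gives a simplicial deformation retraction of $\EE^{\mathscr R}$ onto $M$. It commutes with the left action of $M$, because $m(yM)=(my)M$. Applying $\EE^{\mathscr L}\otimes_M-$, we find that $\EE\to\EE^{\mathscr L}\otimes_MM=\EE^{\mathscr L}$ is a homotopy equivalence. By the dual contraction, so is $\EE^{\mathscr L}\to M$. The composite is $\varepsilon$, and exactness follows.

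By Lemma~\ref{normalform}, $\Bbbk\EE_n$ is the direct sum over $e\in I$ of the $G_e$-coinvariants of the bimodule
\begin{equation}\label{cells}
\bigoplus_{(L;R):\ L_0=Me,\ R_n=eM}\Bbbk L_n\otimes_\Bbbk\Bbbk R_0 .
\end{equation}
Here $G_e$ acts through the two inner actions, and hence by bimodule automorphisms. Each summand is projective, since $L_n$ and $R_0$ are generated by idempotents.

If $|G_e|$ is invertible, then the coinvariants are a direct summand of \eqref{cells}. In the second version $G_e$ permutes the summands freely, since $ga_n=a_n$ and $a_nM=eM$ force $g=ge=e$. The coinvariants are then the sum of one summand from each orbit. In both cases they are projective.
\end{proof}

Let $V$ be a $\Bbbk M$-module that is projective over $\Bbbk$, and put $P_\bullet(V)=\Bbbk\EE_\bullet\otimes_{\Bbbk M}V$. The augmented complex of Theorem~\ref{resolution} consists of projective right modules, so it stays exact after tensoring with $V$. Each $P_n(V)$ is a summand of a direct sum of modules $\Bbbk Mf\otimes_\Bbbk f'V$ with $f,f'$ idempotent. Hence $P_\bullet(V)\to V$ is a projective resolution.

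We have $\Bbbk\EE^{\mathscr R}_n\otimes_{\Bbbk M}V=\bigoplus_RR_0V$. So $P_n(V)$ is generated over $\Bbbk$ by symbols $[x\mid\tau\mid v]$, with $x\in L_n$ and $v\in R_0V$, subject to linearity in $v$ and to
\begin{equation}\label{relation}
[xm\mid Lm;R\mid v]=[x\mid L;mR\mid mv].
\end{equation}
The monoid acts on the entry $x$, the differential is $d=\sum(-1)^id_i$, and the augmentation is $\varepsilon[x\mid\tau\mid v]=xv$. Comparison with \eqref{balanced} shows that
\[
\Hom_{\Bbbk M}(P_\bullet(V),W)=C^\bullet(V,W).
\]
This proves the additive part of Theorem~\ref{mainreg}.

\subsection{The Yoneda product}
We take the Yoneda product to be composition in the $\Hom$-complexes of projective resolutions, which fixes the signs. Let $\p\in C^p(V,W)$, let $\tau$ be a $p$-flag, and let $v\in R_0V$. A \emph{lift} of $\p$ at $(\tau,v)$ is an element $w\in R_pW$ such that $xw=\p_\tau(x,v)$ for all $x\in L_p$.

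\begin{Lemma}\label{lift}
If $h$ is a sandwich element for $(L_p,R_p)$, then $\p_\tau(h,v)$ is a lift.
\end{Lemma}

\begin{proof}
Put $w=\p_\tau(h,v)$. Then $w=hw\in R_pW$. An idempotent generator $e$ of $R_p$ fixes the chain $R$ and the vector $v$. By \eqref{balanced}, $\p_\tau(x,v)=\p_{(Le;R)}(xe,v)$, which depends on $x$ only through $xe$. Since $xhe=xe$, we get $xw=\p_\tau(xh,v)=\p_\tau(x,v)$.
\end{proof}

For $n\geq p$, define $\wh\p\colon P_n(V)\to P_{n-p}(W)$ by
\[
\wh\p[x\mid\tau\mid v]=[x\mid\tau[p,n]\mid w],
\]
where $w$ is a lift of $\p$ at $(\tau[0,p],v)$. We check that this is well defined. Write $\tau[p,n]=(L';R')$ and let $f$ be an idempotent generator of $L_p$. Then $f$ fixes $x$ and $L'$. By \eqref{relation} the right-hand side equals $[x\mid L';fR'\mid fw]$, and $fw=\p_{\tau[0,p]}(f,v)$ does not depend on the lift. Next, if $w$ is a lift at $((Lm;R)[0,p],v)$, then \eqref{balanced} shows that $mw$ is a lift at $((L;mR)[0,p],mv)$. So $\wh\p$ respects \eqref{relation}. It is clearly $\Bbbk M$-linear, and $\varepsilon\wh\p=\p$ on $P_p(V)$.

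Now let $n>p$. For $0\leq i\leq p+1$, let $w_i$ be a lift of $\p$ at $(d_i(\tau[0,p+1]),v)$. Then $w=\sum_i(-1)^iw_i$ is a lift of $\delta\p$ at $(\tau[0,p+1],v)$. In the expression $(\wh\p d-(-1)^pd\wh\p)[x\mid\tau\mid v]$, the terms that omit an index $i>p$ of $\tau$ cancel in pairs. The remaining terms add up to $[x\mid\tau[p+1,n]\mid w]$. Thus
\[
\wh\p\,d-(-1)^pd\,\wh\p=\wh{\delta\p}.
\]
If $\p$ is a cocycle, then $\wh\p$ is therefore a cocycle of degree $p$ in the $\Hom$-complex, and it lifts $\p$. The Yoneda product of $\psi$ and $\p$ is then represented by $\psi\circ\wh\p$, which is $\psi\cup\p$ by Lemma~\ref{lift}. This completes the proof of Theorem~\ref{mainreg}.\qed

\subsection{The proof of Theorem~\ref{main}}
Let $B$ be a band, and take $V=\Bbbk_X$ and $W=\Bbbk_Y$. Then $R_0V$ is $\Bbbk$ if $\sigma(R_0)\geq X$ and is zero otherwise. The equivariant maps $L_n\to\Bbbk_Y$ are the multiples of $\chi_Y$, and they vanish unless $\sigma(L_n)\geq Y$. So a balanced cochain has the form
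\[
\p_\tau(x,v)=\p(\tau)\chi_Y(x)v
\]
for a unique function $\p$ on the flags of $\PL_{\geq Y}^{\op}\times\PR_{\geq X}$. The second condition in \eqref{balanced} becomes
\[
\chi_Y(b)\p(Lb;R)=\chi_X(b)\p(L;bR)
\]
for all such flags $(L;R)$ and all $b\in B$. This says precisely that $\p$ is a reduced cochain on $K(X,Y)$. The coboundaries agree, and so the first assertion follows from Theorem~\ref{mainreg}.

The product in Theorem~\ref{mainreg} becomes $\psi(\tau[p,p+q])\,\p(\tau[0,p])\,\chi_Y(h)$. If the first two factors are nonzero, then $\sigma(R_p)\geq Y$ and $\sigma(L_p)\geq Y$. For generators $f$ of $L_p$ and $f'$ of $R_p$ we have $fhf'=ff'$, and hence $\chi_Y(h)=1$.\qed

\section{Classifying Spaces of Bands}\label{s:classifying}

We call a category contractible, or a functor a homotopy equivalence, if this is true after taking classifying spaces. We use Quillen's Theorem~A~\cite{Quillen}: a functor $j\colon\mathscr D\to\mathscr C$ is a homotopy equivalence if, for every object $c$, the presheaf $\mathscr C(j-,c)$ has a contractible category of elements. A representable presheaf has this property, and hence so does any retract of one.

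For a left $T$-set $\Omega$, let $T\ltimes\Omega$ be the category with objects $\Omega$ and arrows $t\colon\omega\to t\omega$. By the last remark, $T\ltimes Te$ is contractible for every idempotent $e$.

\begin{Lemma}\label{fibres}
Let $F$ be a functor from a small category $\mathscr C$ to left $T$-sets, each of whose values has the form $Te$ with $e$ idempotent. Consider the category with objects $(u,c)$, for $u\in F(c)$, and an arrow $(t,\gamma)\colon(u,c)\to(tF(\gamma)u,c')$ for each $t\in T$ and $\gamma\colon c\to c'$. Its projection to $\mathscr C$ is a homotopy equivalence.
\end{Lemma}

\begin{proof}
The projection is cofibred, with contractible fibres $T\ltimes F(c)$. Such a functor is a homotopy equivalence by the corollary to Theorem~A in~\cite[\S1]{Quillen}.
\end{proof}

In particular, the category $\mathrm{Tw}(T)=(T\times T^{\op})\ltimes T$ projects by a homotopy equivalence to $T^{\op}$, and dually to $T$.

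\subsection{A finite model}

\begin{Prop}\label{finitemodel}
If $M$ is a regular monoid with trivial subgroups, then $\BB M\simeq|\NN\PL^{\op}\otimes_M\NN\PR|$. The classifying space of a finite band has the homotopy type of a finite simply connected complex.
\end{Prop}

\begin{proof}
Put $M^e=M\times M^{\op}$ and consider the bisimplicial set $(p,n)\mapsto\NN_p(M^e\ltimes\EE_n)$. For fixed $p$ it is $(M^e)^p\times\EE$, so Theorem~\ref{resolution} shows that its realization is homotopy equivalent to $\BB\mathrm{Tw}(M)\simeq\BB M$. By Lemma~\ref{normalform}, $\EE_n$ is a disjoint union of sets $Mf\times f'M$ with $f,f'$ idempotent. For fixed $n$ the components are therefore contractible, and they are indexed by the $n$-simplices of $\NN\PL^{\op}\otimes_M\NN\PR$. This proves the first assertion. The group $\pi_1(\BB M)$ is the universal group of $M$, which is trivial for a band.
\end{proof}

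\subsection{Mapping cones}
The next two lemmas play for bands the role of Theorems~A and~B of Ben-Bassat~\cite{BB}. The two-object category in the first proof and the twisted free action in the second have counterparts in his argument. The difference is that the new monoid must consist of idempotents. We achieve this by using the faces of a cube in place of the endomorphisms of a simplex, and by putting the new elements below the given monoid.

\begin{Lemma}\label{cone}
In the setting of Section~\ref{ss:adjoin}, suppose that $z\Omega$ is a single point. Then $\BB(T[\Omega])$ is homotopy equivalent to the mapping cone of $\BB(T\ltimes\Omega)\to\BB T$.
\end{Lemma}

\begin{proof}
Let $\mathscr C$ be the category with two objects $\bullet$ and $o$ and with
\[
\mathscr C(\bullet,\bullet)=T[\Omega],\quad\mathscr C(o,\bullet)=\Omega,\quad\mathscr C(\bullet,o)=zT,\quad\mathscr C(o,o)=\{1\}.
\]
Composition is determined by the actions of $T$ and by the rules $\omega\circ r=(\omega,r)$ and $r\circ\omega=1$. Since $o$ is a retract of $\bullet$, Theorem~A shows that the inclusion of $T[\Omega]$ into $\mathscr C$ is a homotopy equivalence.

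Let $j\colon\mathscr D\to\mathscr C$ be the inclusion of the subcategory with $\mathscr D(\bullet,\bullet)=T$, $\mathscr D(o,\bullet)=\Omega$ and $\mathscr D(\bullet,o)=\emptyset$. The nerve of $\mathscr D$ is obtained from that of $T$ by attaching a cone, with apex $o$, on the nerve of $T\ltimes\Omega$. So it suffices to show that Theorem~A applies to $j$.

The presheaf $\Pi=\mathscr C(j-,o)$ has values $zT$ at $\bullet$ and a point at $o$. Because $z\Omega$ is a point, $\Pi$ is isomorphic to the image of the idempotent $z\circ-$ on $\mathscr D(-,\bullet)$. Its category of elements is thus contractible.

The presheaf $\mathscr C(j-,\bullet)$ is the union of $\mathscr D(-,\bullet)$ and the pairwise disjoint subpresheaves $\omega\circ\Pi\cong\Pi$, for $\omega\in\Omega$. Each $\omega\circ\Pi$ meets $\mathscr D(-,\bullet)$ only in the element $\omega$ at $o$. The nerve of the category of elements is therefore a contractible complex with contractible complexes attached at single vertices. Hence it is contractible.
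\end{proof}

\begin{Lemma}\label{maps}
Let $T$ be a finite band and let $f\colon S^n\to\BB T$ be a map, where $n\geq1$. Then there are a finite right regular band $N$, an element $z'$ of the minimal ideal of $T'=T\times N$, and a finite left $T'$-set $\Omega$ such that $z'\Omega$ is a point and the mapping cone of $\BB(T'\ltimes\Omega)\to\BB T'$ is homotopy equivalent to that of $f$.
\end{Lemma}

\begin{proof}
We first replace $f$ by a functor on the face poset of a cubical complex. By simplicial approximation~\cite{Kan}, $f$ is homotopic to the realization of a simplicial map from an iterated barycentric subdivision of $\partial\Delta^{n+1}$ to the nerve of $T$. So $f$ is represented by a functor $P\to T$, where $P$ is the poset of nonempty faces of a triangulation of $S^n$, say with vertices $1,\ldots,d$.

Let $Q$ be the poset of intervals $[\alpha,\beta]$ of $P$, ordered by inclusion. The map $[\alpha,\beta]\mapsto\beta$ is a homotopy equivalence $Q\to P$ by Theorem~A. Indeed, the preimage of the set of faces of $\gamma$ is contracted by $[\alpha,\beta]\subseteq[\alpha,\gamma]\supseteq[\gamma,\gamma]$. Let $\theta\colon Q\to T$ be the composite functor, and write $\theta(q,q')$ for its value on $q'\leq q$. Thus $\theta(q,q')\theta(q',q'')=\theta(q,q'')$.

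Let $N=\{0,+,-\}^d$, where $(xy)_i=y_i$ if $y_i\neq0$ and $(xy)_i=x_i$ otherwise. This is a right regular band. Its elements are the faces of the cube $[-1,1]^d$, and $Ny$ is the set of faces of $y$. The category $N$ is contractible, since $N$ has a right zero~\cite[Proposition~6.10]{MSS}. Encode $[\alpha,\beta]$ by the vector that is $+$ on $\alpha$, is $0$ on $\beta\setminus\alpha$, and is $-$ elsewhere. Then $Q$ becomes a left ideal of $N$, that is, a subcomplex of the cube. For every left ideal $Q'$ of $N$, the natural functor $N\ltimes Q'\to(Q')^{\op}$ is a homotopy equivalence, by the dual of~\cite[Corollary~6.18]{MSS}.

Next, let $T'$ act on $\Omega_0=T\times Q$ by
\[
(t,x)(u,q)=(tu\theta(q,xq),\,xq).
\]
The functor $T'\ltimes\Omega_0\to N\ltimes Q$ is a homotopy equivalence by Lemma~\ref{fibres}. Send the object $(u,q)$ to $u$, and the arrow $(t,x)$ starting there to $(t,\theta(q,xq))$. This defines the top functor in a commutative square
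\[
\begin{array}{ccc}
T'\ltimes\Omega_0&\longrightarrow&\mathrm{Tw}(T)\\
\downarrow&&\downarrow\\
Q^{\op}&\xrightarrow{\ \theta^{\op}\ }&T^{\op}
\end{array}
\]
whose vertical functors are homotopy equivalences. The top functor followed by $\mathrm{Tw}(T)\to T$ equals the composite $T'\ltimes\Omega_0\to T'\to T$. Both $\mathrm{Tw}(T)\to T$ and $T'\to T$ are homotopy equivalences. Hence the mapping cone of $\BB(T'\ltimes\Omega_0)\to\BB T'$ is homotopy equivalent to that of $\BB\theta$, and so to that of $f$.

It remains to arrange that $z'\Omega$ is a point. Let $z$ lie in the minimal ideal of $T$. The cubical complex $Q$ is connected, so we may choose a spanning tree $\Theta\subseteq Q$ of its $1$-skeleton. Put
\[
\Gamma=\{(u,q)\mid q\text{ a vertex of }Q\}\cup\{(u,q)\mid u\in Tz,\ q\text{ an edge of }\Theta\}.
\]
This is a $T'$-invariant subset of $\Omega_0$. By Lemma~\ref{fibres}, $T'\ltimes\Gamma$ is homotopy equivalent to $N\ltimes\Theta$, and so it is contractible. Let $N$ act trivially on $Tz$. Then $T'\ltimes Tz=(T\ltimes Tz)\times N$ is contractible as well. The map $\Gamma\to Tz$ given by $(u,q)\mapsto uz$ is $T'$-equivariant, because $usz=uz$ for all $u\in Tz$ and $s\in T$.

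Let $\Omega$ be the pushout of $\Omega_0\leftarrow\Gamma\to Tz$. Taking the nerve of $T'\ltimes-$ preserves pushouts and injections. Hence $T'\ltimes\Omega_0\to T'\ltimes\Omega$ is a homotopy equivalence over $T'$. Finally, take $z'=(z,y)$ with $y$ a vertex of the cube. Then $z'\Omega_0$ consists of pairs $(u,q)$ with $u\in zT$ and $q$ a vertex. All of these are identified with $z$ in $\Omega$, since $zTz=\{z\}$. Also $z'(Tz)=\{z\}$. So $z'\Omega$ is a point.
\end{proof}

\subsection{The realization theorem}
The following result completes the proof of Theorem~\ref{dichotomy}. With Proposition~\ref{finitemodel}, it shows that the classifying spaces of finite bands are, up to homotopy, exactly the finite simply connected complexes.

\begin{Thm}\label{realization}
Every finite simply connected CW complex is homotopy equivalent to $\BB B$ for a finite band $B$ on which $\mathscr L$ is a congruence.
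\end{Thm}

\begin{proof}
We may assume that the complex has one $0$-cell and no $1$-cells~\cite[Proposition~4C.1]{Hatcher}. We induct on the number of cells, starting from the trivial band.

Suppose that $\BB T$ realizes the complex with its last cell removed, where $\mathscr L$ is a congruence on $T$. Let $f\colon S^n\to\BB T$ correspond to the attaching map of that cell, so that $n\geq1$. Take $T'=T\times N$, $z'$ and $\Omega$ from Lemma~\ref{maps}, and put $B=T'[\Omega]$. By Lemma~\ref{cone}, $\BB B$ is homotopy equivalent to the mapping cone of $f$. Since $\mathscr L$ is trivial on $N$, it is a congruence on $T'$. By Section~\ref{ss:adjoin}, it is a congruence on $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aoki} T.~Aoki, \emph{Interval endomorphism algebras of posets: Reedy structure, combinatorics, and homological theory}, arXiv:2609.15927.

\bibitem{BB} O.~Ben-Bassat, \emph{On a conjecture of Fiedorowicz}, arXiv:2610.38760.

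\bibitem{BHR} P.~Bidigare, P.~Hanlon and D.~Rockmore, \emph{A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements}, Duke Math. J. \textbf{99} (1999).

\bibitem{Brown1} K.~S. Brown, \emph{Semigroups, rings, and Markov chains}, J. Theoret. Probab. \textbf{13} (2000).

\bibitem{Brown2} K.~S. Brown, \emph{Semigroup and ring theoretical methods in probability}, Fields Inst. Commun. \textbf{40}, Amer. Math. Soc., 2004.

\bibitem{CP} A.~H. Clifford and G.~B. Preston, \emph{The algebraic theory of semigroups, Vol.~I}, Amer. Math. Soc., 1961.

\bibitem{CPS} E.~Cline, B.~Parshall and L.~Scott, \emph{Abstract Kazhdan--Lusztig theories}, T\^ohoku Math. J. \textbf{45} (1993).

\bibitem{Fied} Z.~Fiedorowicz, \emph{Classifying spaces of topological monoids and categories}, Amer. J. Math. \textbf{106} (1984).

\bibitem{GS} R.~D. Gray and B.~Steinberg, \emph{Topological finiteness properties of monoids. Part 1: Foundations}, arXiv:1706.04387.

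\bibitem{GR} J.~A. Green and D.~Rees, \emph{On semi-groups in which $x^r=x$}, Proc. Cambridge Philos. Soc. \textbf{48} (1952).

\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press, 2002.

\bibitem{Kan} D.~M. Kan, \emph{On c.s.s. complexes}, Amer. J. Math. \textbf{79} (1957).

\bibitem{MSS} S.~Margolis, F.~Saliola and B.~Steinberg, \emph{Combinatorial topology and the global dimension of algebras arising in combinatorics}, J. Eur. Math. Soc. \textbf{17} (2015). Numbering follows arXiv:1205.1159.

\bibitem{MSS2} S.~Margolis, F.~Saliola and B.~Steinberg, \emph{Cell complexes, poset topology and the representation theory of algebras arising in algebraic combinatorics and discrete geometry}, Mem. Amer. Math. Soc. \textbf{274} (2021).

\bibitem{MS} S.~Margolis and B.~Steinberg, \emph{Quivers of monoids with basic algebras}, Compos. Math. \textbf{148} (2012).

\bibitem{MaSt} A.~Martinian and B.~Steinberg, \emph{Realizing wedges of Moore spaces as classifying spaces of finite semigroups}, arXiv:2511.12657.

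\bibitem{MuSi} A.~Mundey and A.~Sims, \emph{Homology and twisted $C^*$-algebras for self-similar actions and Zappa--Sz\'ep products}, preprint, 2023.

\bibitem{Nam} K.~S.~S. Nambooripad, \emph{Structure of regular semigroups. I}, Mem. Amer. Math. Soc. \textbf{22} (1979).

\bibitem{Nico} W.~R. Nico, \emph{Homological dimension in semigroup algebras}, J. Algebra \textbf{18} (1971).

\bibitem{Quillen} D.~Quillen, \emph{Higher algebraic $K$-theory. I}, Lecture Notes in Math. \textbf{341}, Springer, 1973.

\bibitem{St1} B.~Steinberg, \emph{Topology and monoid representations I: Foundations}, arXiv:2306.16379.

\bibitem{St2} B.~Steinberg, \emph{Topology and monoid representations II: left regular bands of groups and Hsiao's monoid of ordered $G$-partitions}, arXiv:2404.03475.

\bibitem{St3} B.~Steinberg, \emph{Quiver presentations for band algebras are defined over the integers}, arXiv:2601.06587.

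\bibitem{Sweeney} D.~Sweeney, \emph{Homotopy types of small semigroups}, preprint, 2025.

\bibitem{Wismath} S.~L. Wismath, \emph{The lattices of varieties and pseudovarieties of band monoids}, Semigroup Forum \textbf{33} (1986).

\end{thebibliography}

\end{document}
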